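\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E\,}
\newcommand{\Eo}{\mathbf E_1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\hy}{\widehat y}

\title{\bf Optimal Bounds for Convergence of Expected Spectral Distributions of L\'evy Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf X$ be a real symmetric $n\times n$ matrix whose entries on and above the diagonal are independent symmetric $\alpha$-stable random variables, $0<\alpha<2$. We prove that the Kolmogorov distance between the expected spectral distribution of $\mathbf W=n^{-1/\alpha}\mathbf X$ and its limit is of order $O(n^{-1})$. Thus the expected number of eigenvalues in an arbitrary interval is given by the limit law up to a bounded error, as it is for Wigner matrices with light tails. The bound holds for every $\alpha$ and at all energies, including the origin and the mobility edge, and its order is optimal for this class of matrices. The proof rests on an expansion for quadratic forms in stable variables and on a closed equation for pairs of resolvent entries.
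\end{abstract}

\section{Introduction}

Fix $0<\alpha<2$ and $\sigma\ge0$. Let $X_{jl}=X_{lj}$, $1\le j\le l\le n$, be independent real random variables with
\begin{equation}\label{stable}
\E e^{itX_{jl}}=e^{-|t|^\alpha}\quad(j<l),\qquad \E e^{itX_{jj}}=e^{-\sigma|t|^\alpha}.
\end{equation}
The L\'evy matrix $\mathbf W=n^{-1/\alpha}(X_{jl})_{j,l=1}^n$ has eigenvalues $\lambda_1,\dots,\lambda_n$, and we put
\[
\mathcal F_n(x)=\frac1n\operatorname{card}\{j:\lambda_j\le x\},\qquad F_n(x)=\E\mathcal F_n(x).
\]
Cizeau and Bouchaud \cite{CB} predicted, and Ben Arous and Guionnet \cite{BAG} proved, that $F_n$ converges weakly to a distribution function $G_\alpha$; see also \cite{BCC}. The limit has heavy tails and a bounded density \cite{BDG}. We study
\[
\Delta_n:=\sup_x|F_n(x)-G_\alpha(x)|.
\]

For Wigner matrices and the semi-circular law, G\"otze and Tikhomirov \cite{GT1} obtained the optimal bound $O(n^{-1})$ for this distance under eight moments, and later under $4+\varepsilon$ moments \cite{GT2}. G\"otze, Naumov and Tikhomirov \cite{GNT} proved the local law under four moments. These proofs use the concentration of each diagonal resolvent entry around a deterministic value.

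For L\'evy matrices the diagonal entries remain random in the limit, and linear statistics fluctuate on the scale $n^{-1/2}$ \cite{BGM}. For $\alpha<1$ there are both localized and delocalized energies, see Aggarwal, Bordenave and Lopatto \cite{ABL}. The known rates are correspondingly weaker. Bordenave and Guionnet \cite{BG1} proved local convergence on intervals of length $n^{-\rho}\log^2n$, in compact sets avoiding finitely many energies. Their exponent satisfies $\rho\le\frac12$ and tends to zero with $\alpha$. Small energies were studied further in \cite{BG2}. Aggarwal, Lopatto and Yau \cite{ALY} reached the scale $n^{-1+\varepsilon}$ in their proof of delocalization and GOE statistics, for $\alpha>1$ away from the origin and, for almost all $\alpha$, near the origin. None of these results determines $F_n$ with an accuracy beyond the size $n^{-1/2}$ of the fluctuations.

We show that the rate $n^{-1}$ nevertheless persists.

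\begin{thm}\label{main}
Assume \eqref{stable}. There is a constant $C=C(\alpha,\sigma)$ such that, for all $n\ge1$,
\[
\Delta_n\le Cn^{-1}.
\]
\end{thm}

Integration by parts gives the following consequence.

\begin{cor}
For every interval $J$ and every function $f$ of total variation $V(f)<\infty$,
\[
\Big|\E\operatorname{card}\{j:\lambda_j\in J\}-n\int_JdG_\alpha\Big|\le C,\qquad
\Big|\E\Tr f(\mathbf W)-n\int f\,dG_\alpha\Big|\le CV(f).
\]
In particular the Wegner estimate $\E\operatorname{card}\{j:\lambda_j\in J\}\le C(1+n|J|)$ holds.
\end{cor}

The order in Theorem \ref{main} cannot be improved for the class \eqref{stable}. We write $\Delta_n(\sigma)$ to display the scale of the diagonal.

\begin{prop}\label{sharp}
If $\sigma\ne\sigma'$, then $\Delta_n(\sigma)+\Delta_n(\sigma')\ge c/n$ for all $n$, where $c=c(\alpha,\sigma,\sigma')>0$. Hence $\Delta_n(\sigma)=o(n^{-1})$ for at most one value of $\sigma$.
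\end{prop}

As in \cite{BG1}, the entries are exactly stable. We make no claim for other laws in the domain of attraction.

Theorem \ref{main} is deduced from a bound for a randomly regularized resolvent. Put $\beta=\alpha/2$. Let $S,S_1,\dots,S_n$ be independent positive variables, independent of $\mathbf W$, with $\E e^{-uS}=e^{-u^\beta}$. For $x\in\mathbb R$ and $v>0$ define
\[
\theta=\max\{1,|x|\},\quad z=v-\frac{ix}\theta,\quad \varrho=c_\alpha\theta^{-\alpha},\quad c_\alpha=\frac{4^\beta\Gamma(\beta+\frac12)}{\sqrt\pi},\quad k=n\min\{v,1\},
\]
and
\begin{equation}\label{defR}
\mathbf D=\operatorname{diag}(v+v^{1/\beta}S_j),\qquad \bR=\big(\mathbf D+i\theta^{-1}(\mathbf W-x\mathbf I)\big)^{-1}.
\end{equation}
The diagonal entries of $\bR$ have positive real parts. Powers and logarithms are principal branches. Let $f_\gamma(\omega)=\omega^{-\gamma}$ for $0<\gamma\le1$ and $f_0(\omega)=-\log\omega$. On the sector $\mathbb K=\{w:|\arg w|\le\beta\pi/2\}\cup\{0\}$ put
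\[
\varphi_\gamma(w)=\E f_\gamma\big(z+(v+\varrho w)^{1/\beta}S\big).
\]
By Lemma \ref{limit} in the Appendix, the equation $y=\varphi_\beta(y)$ has a unique solution $y\in\mathbb K$. This is a regularized form of the limit equation of \cite{BAG,BDG}.

\begin{thm}\label{resolvent}
There are positive constants $K,C,\delta$, depending on $\alpha$ and $\sigma$ only, such that for $n\ge K$, $x\in\mathbb R$ and $\gamma\in\{\beta,1\}$,
\[
|\E R_{11}^\gamma-\varphi_\gamma(y)|\le
\begin{cases}
C(nv)^{-1}\big(v^\delta+(nv)^{-\delta}\big),& K/n\le v\le1,\\
Cn^{-1}v^{-2},& v\ge1.
\end{cases}
\]
\end{thm}

Below, $C,c,\delta$ denote positive constants which depend only on $\alpha$, $\sigma$ and their subscripts, and which may change from line to line. We always assume $k\ge K$, with $K$ sufficiently large.

\subsection{Sketch of the Proof}
\noindent{\bf 1.} By Sylvester's law of inertia, any positive matrix may replace the usual $v\mathbf I$ in a smoothing inequality (Section \ref{smooth}). The term $v\mathbf I$ in \eqref{defR} gives deterministic bounds. The stable term gives a Ward inequality in expectation with the homogeneity of the problem (Lemma \ref{ward}). This use of a few random perturbations resembles the pinning lemma of \cite{Mon}.

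\noindent{\bf 2.} The Laplace transform of a quadratic form in stable variables satisfies an exact evolution equation. We solve it to second order (Section \ref{key}). The first term depends on $\frac1n\sum R_{jj}^\beta$, the order parameter of \cite{BAG,BG1}. The second term is a sum over pairs of indices.

\noindent{\bf 3.} The order parameter concentrates as soon as $k$ is large (Section \ref{diag}). We use the stability of the limit equation, exchangeability as in \cite{Ch}, and a comparison of different values of $v$ as in \cite{CMS}. The second moment of the error is then bounded by a self-consistent argument in the spirit of \cite{GT1}.

\noindent{\bf 4.} These steps give an error $(nv)^{-1}$, hence only the rate $n^{-1}\log n$. To remove the logarithm we express all terms of that size through one function $\nu$ on $[0,1]$. This function solves a linear equation governed by a reversible Markov chain with Beta transitions, and mixing of the chain gives the required gain (Section \ref{expect}). The iterates of the equation correspond to the loops that appear in the non-rigorous computation of $1/n$ corrections for regular graphs in \cite{MPL}.

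\section{Bounds for the Kolmogorov Distance via a Regularized Resolvent}\label{smooth}

\begin{lem}\label{smoothing}
Let $M_n(v)=\E R_{11}+\Gamma(\beta)\E R_{11}^\beta$. For every $x$ and every $v_0>0$,
\[
\Big|F_n(x)-\frac12-\frac1\pi\int_{v_0}^\infty\im M_n(v)\,dv\Big|\le Cv_0\big(|\E R_{11}|+|\E R_{11}^\beta|\big)\Big|_{v=v_0},
\]
where the integral converges as an improper integral.
\end{lem}

\begin{proof}
Let $\mu_j$ be the eigenvalues of $\theta^{-1}\mathbf D^{-1/2}(\mathbf W-x\mathbf I)\mathbf D^{-1/2}$, and put $A(v)=\frac1n\E\sum_j\arctan\mu_j$. Exactly $n\mathcal F_n(x)$ of the $\mu_j$ are non-positive, and $\Tr\mathbf D\bR=\sum_j(1-i\mu_j)/(1+\mu_j^2)$. Sum the elementary inequality
\[
\Big|\frac\pi2-\pi\mathbb I\{\mu\le0\}-\arctan\mu-\frac\mu{1+\mu^2}\Big|\le\frac C{1+\mu^2}
\]
over the $\mu_j$ and take expectations. This gives
\[
\Big|F_n(x)-\frac12+\frac1\pi A(v)\Big|\le C|\E D_{11}R_{11}|.
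\]
Moreover $A(\infty)=0$ and $A'(v)=\im\E(\partial_vD_{11})R_{11}$.

By the Schur formula, $1/R_{11}$ is the sum of $s=v^{1/\beta}S_1$ and a variable independent of $s$. Since $\E se^{-us}=\beta vu^{\beta-1}\E e^{-us}$,
\[
\E sR_{11}=\int_0^\infty\E se^{-u/R_{11}}du=\beta\Gamma(\beta)\,v\,\E R_{11}^\beta .
\]
Thus $A'(v)=\im M_n(v)$ and $\E D_{11}R_{11}=v\E R_{11}+\beta\Gamma(\beta)v\E R_{11}^\beta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $n\ge K$. Put $v_0=K/n$ and $M(v)=\varphi_1(y)+\Gamma(\beta)y$. By Lemma \ref{limit}, $\varphi_1(y)$ and $y$ are bounded uniformly in $x$ and $v$. By Theorem \ref{resolvent}, the right-hand side in Lemma \ref{smoothing} is at most $C/n$, and
\[
\int_{v_0}^\infty|M_n-M|\,dv\le C\int_{v_0}^1\frac{v^\delta+(nv)^{-\delta}}{nv}\,dv+C\int_1^\infty\frac{dv}{nv^2}\le\frac Cn .
\]
Therefore $\sup_x|F_n(x)-F^*(x)|\le C/n$, where
\[
F^*(x)=\frac12+\frac1\pi\int_0^\infty\im M(v)\,dv
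\]
depends neither on $n$ nor on $\sigma$. As a uniform limit of distribution functions, $F^*$ is a distribution function. By \cite{BAG}, applied with $\sigma=1$, it equals $G_\alpha$. \qed

\section{Proof of Proposition \ref{sharp}}

Let $a(v)=[(v\mathbf I+i\mathbf W)^{-1}]_{11}$. Then $|va(v)|\le1$ and, by the Schur formula,
\[
\Big|\frac1{va(v)}-1\Big|\le\frac{|W_{11}|}v+\frac1{v^2}\sum_{l\ge2}W_{1l}^2 .
\]
The variables on the right are tight, uniformly in $n$ and in bounded $\sigma$. Hence there is $v_1$ such that $\frac12\le v^\alpha\re\E a(v)^\alpha\le1$ for $v\ge v_1$. Put $v_2=4^{1/\alpha}v_1$ and $f(\lambda)=\frac12\log\frac{v_1^2+\lambda^2}{v_2^2+\lambda^2}$.

As functions of $\sigma$, the diagonal entries of $\mathbf W$ may be realized as independent L\'evy processes with L\'evy measure $cn^{-1}|w|^{-1-\alpha}dw$. A jump $w$ of $W_{11}$ multiplies $\det(v\mathbf I+i\mathbf W)$ by $1+iwa(v)$. For $\re a>0$ we have $\int_0^\infty\log(1+w^2a^2)w^{-1-\alpha}dw=c'a^\alpha$ with $c'>0$. Consequently
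\[
\frac d{d\sigma}\E\Tr f(\mathbf W)=cc'\re\E\big(a(v_1)^\alpha-a(v_2)^\alpha\big)\ge\frac{cc'}{4v_1^\alpha}.
\]
Since $f$ has bounded variation, the functions $F_n$ belonging to $\sigma$ and $\sigma'$ differ by at least $c/n$ in the uniform norm. \qed

\section{Resolvent Matrices and Quadratic Forms}

Let $\mathcal A$ be the set of complex symmetric $n\times n$ matrices with $\re\bA\ge\frac kn\bA^*\bA$, or equivalently $\|\frac{2k}n\bA-\mathbf I\|\le1$. It contains $\bR$. For $\bA\in\mathcal A$ we write $a_j=A_{jj}$. Then
\begin{equation}\label{row}
\sum_j|A_{jl}|^2\le\frac nk\re a_l .
\end{equation}
If $a_l=0$, the $l$th row vanishes, and expressions containing it are read as zero.

For a diagonal matrix $\mathbf P$ with $\re\mathbf P\ge0$ put $\bA[\mathbf P]=\bA(\mathbf I+\mathbf P\bA)^{-1}$. This matrix lies in $\mathcal A$, because $\xi=(\mathbf I+\mathbf P\bA)\xi'$ implies $\re\langle\bA\xi',\xi\rangle\ge\re\langle\bA\xi',\xi'\rangle$. If the only non-zero entry of $\mathbf P$ is $P_{ll}=\zeta$, then $\bA[\mathbf P]=\bA^{l,t}$, where
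\[
(\bA^{l,t})_{jm}=A_{jm}-t\,\frac{A_{jl}A_{lm}}{a_l},\qquad t=\frac{\zeta a_l}{1+\zeta a_l}.
\]
All $t\in[0,1)$ arise in this way, and $t=1$ arises as a limit. The matrix $\bR^{l,1}$ is the resolvent of the $l$th minor, completed by zeros. Define
\[
\hy(\bA)=\frac1n\sum_ja_j^\beta,\qquad Y(\bA)=\frac1n\sum_j|a_j|^\beta,\qquad Y_q(\bA)=\inf_{\operatorname{rank}\mathbf P\le q}Y(\bA[\mathbf P]).
\]
We have $\hy\in\mathbb K$ and $cY\le\re\hy\le Y$. If $\operatorname{rank}\mathbf P\le q$, then $\bA[\mathbf P]-\bA$ has trace norm at most $qn/k$. Hence
\begin{equation}\label{rank}
|\hy(\bA[\mathbf P])-\hy(\bA)|+|Y(\bA[\mathbf P])-Y(\bA)|\le C(q/k)^\beta .
\end{equation}

For $a,e\ge0$ let
\[
\Psi(a,e)=(a+e)^\beta-a^\beta\asymp e(a+e)^{\beta-1}\asymp\min\{ea^{\beta-1},e^\beta\}.
\]
This function decreases in $a$, and $\Psi(a,te)\le t^\beta\Psi(a,e)$ for $t\le1$. If $b,b'$ lie in the closed right half-plane, the image of the segment $[b,b']$ under the $\beta$th power has length at most $C\Psi(|b|,|b'-b|)$. The influence of an index $l$, and its weighted average, are
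\[
U_l(t)=\frac1n\sum_j\Psi\Big(|a_j|,\frac{t|A_{jl}|^2}{|a_l|}\Big),\qquad
U(t)=\frac1n\sum_l|a_l|^\beta U_l(t)=\frac1{n^2}\sum_{j,l}\Psi(|a_ja_l|,t|A_{jl}|^2).
\]
We abbreviate $U_l=U_l(1)$ and $U=U(1)$. By \eqref{row},
\begin{equation}\label{infl}
U_l\le k^{-\beta},\qquad U\le k^{-\beta}Y .
\end{equation}

Let $\eta=k^{-2/\beta}$ and $\hy_\eta=\frac1n\sum_j(a_j+\eta)^\beta$, so that $|\hy_\eta-\hy|\le Ck^{-2}$. For $t\in[0,1]$ put
\[
N(t,\bA)=\frac1n\sum_la_l^\beta\big(\hy(\bA^{l,t})-\hy(\bA)\big),
\]
and define $N_\eta$ in the same way with $\hy_\eta$ in place of $\hy$. Both are bounded by $CU(t)$.

Let $\Pi(d\tau)=c\tau^{-1-\beta}d\tau$ on $(0,\infty)$ be normalized by $\int(1-(1+\tau)^{-1/2})\Pi(d\tau)=1$. The image of $(1+\tau)^{-1/2}\Pi(d\tau)$ under $t=\tau/(1+\tau)$ is $\mathfrak m(dt)=ct^{-1-\beta}(1-t)^{\beta-1/2}dt$. The second-order term of our expansion is
\[
Q(\bA)=\int_0^1N_\eta(t,\bA)\,\mathfrak m(dt).
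\]
For $\chi_l(t)=\hy_\eta(\bA^{l,t})-\hy_\eta(\bA)$, inequality \eqref{row} gives
\begin{equation}\label{chi}
|\chi_l(t)|\le C\min\{t^\beta U_l,t\eta^{\beta-1}\},\qquad
\int\min\{t^\beta U_l,t\eta^{\beta-1}\}\,\mathfrak m(dt)\le C(U_l\log k+k^{-2}).
\end{equation}
In particular $|Q|\le C(U\log k+k^{-2}Y)$.

\subsection{The Key Lemma}\label{key}

Let $\mathbf\Gamma_\lambda$, $\lambda\ge0$, be the diagonal matrix of $n$ independent subordinators without drift and with L\'evy measure $\Pi/n$. Put
\[
\mathfrak d_\lambda=\det(\mathbf I+\mathbf\Gamma_\lambda^{1/2}\bA\mathbf\Gamma_\lambda^{1/2})^{-1/2},\qquad Z(\lambda,\bA)=\E\mathfrak d_\lambda ,
\]
with the principal root taken for each eigenvalue. Then $|\mathfrak d_\lambda|\le1$. An off-diagonal entry of $\mathbf X$ has the law of $\sqrt{2S}$ times an independent standard Gaussian variable. Gaussian integration therefore shows that a vector $\mathbf w$ of independent copies of $\theta^{-1}W_{12}$ satisfies
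\begin{equation}\label{laplace}
\E\exp(-u\,\mathbf w^T\bA\mathbf w)=Z(\varrho u^\beta,\bA).
\end{equation}
This identity fixes the value of $c_\alpha$.

\begin{lem}\label{keylem}
For $\bA\in\mathcal A$ and $\lambda\ge0$,
\begin{equation}\label{first}
|Z(\lambda,\bA)-e^{-\lambda\hy}|\le C\lambda k^{-\beta/2}.
\end{equation}
If $Y(\bA)\le C_0$, then, with constants depending also on $C_0$,
\begin{equation}\label{second}
\Big|Z(\lambda,\bA)-e^{-\lambda\hy}\Big(1-\frac{\lambda^2}2Q\Big)\Big|\le C\lambda(1+\lambda)^C\big(k^{-\delta}U+k^{-3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\bA_s=\bA[\mathbf\Gamma_s]$ and $G(\mu,\bA)=e^{-\mu\hy_\eta(\bA)}$. A jump $\zeta$ of the $l$th coordinate multiplies $\mathfrak d_s$ by $(1+\zeta a_l)^{-1/2}$, where $a_l$ refers to the current matrix, and replaces that matrix by the corresponding $\bA^{l,t}$. Both are bounded holomorphic functions of $\zeta$ between the positive axis and the ray $\zeta=\tau/a_l$, $\tau>0$. We move the integral over $\zeta$ in the generator to this ray. Dynkin's formula then reads
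\begin{equation}\label{dynkin}
Z(\lambda,\bA)-G(\lambda,\bA)=\int_0^\lambda\E\mathfrak d_s\,\mathcal E(\lambda-s,\bA_s)\,ds,
\end{equation}
where
\[
\mathcal E(\mu,\bA)=G(\mu,\bA)\Big(\hy_\eta-\hy+\frac1n\sum_la_l^\beta\int\big(e^{-\mu\chi_l(t)}-1\big)\mathfrak m(dt)\Big).
\]
For \eqref{first} we may assume $\lambda\le k^{\beta/2}$. By \eqref{infl} and \eqref{chi},
\[
|\mathcal E|\le Ce^{-c\mu Y}\big(k^{-2}+\mu Yk^{-\beta}\log k\big)\le Ck^{-\beta/2},
\]
and \eqref{first} follows.

For \eqref{second} we may assume $\lambda\le k^{\delta_1/2}$, where $\delta_1=\beta^2/4$. Since $|\chi_l(t)|^2\le Ct^{2\beta}k^{-\beta}U_l$,
\begin{equation}\label{resid}
\mathcal E(\mu,\bA)=-\mu\,G(\mu,\bA)Q(\bA)+O\big(k^{-2}+\mu^2k^{-\beta}U(\bA)\big).
\end{equation}
It remains to compare $\bA_s$ with $\bA$. Let $e_j$ be the sum of $|t||A_{jl}|^2/|a_l|$ over all jumps up to time $\lambda$, each term being evaluated just before the jump. By the Cauchy--Schwarz inequality, $|(\bA_s-\bA)_{jm}|^2\le e_je_m$ for $s\le\lambda$. Thus Lemma \ref{stab} in the Appendix applies to $\bA$ and $\bA_s$, with $U_*=\frac1n\sum_j\Psi(|a_j|,e_j)$.

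We have $\Psi(a,e)\le\Psi(a+\eta,e)+k^{-2}$. The modulus of the current $j$th diagonal entry is at most $|a_j|$ plus the part of $e_j$ accumulated so far, and $\Psi$ decreases in its first argument. Telescoping gives
\[
U_*\le k^{-2}+C\sum_{\text{jumps}}\min\{|t|^\beta U_l,|t|\eta^{\beta-1}\},\qquad |t|\le\min\{1,\zeta|a_l|\}.
\]
The right-hand side is integrable. Passing to its compensator as in \eqref{chi}, we get
\[
\E U_*\le k^{-2}+C\int_0^\lambda\E\big(U(\bA_s)\log k+k^{-2}Y(\bA_s)\big)ds .
\]
Now $Y(\bA_s)\le Y+U_*$, and $U(\bA_s)\le CU+Ck^{-\delta_1}U_*$ by Lemma \ref{stab}. Since $\lambda k^{-\delta_1}\log k$ is small,
\[
\E U_*\le C(1+\lambda)(U\log k+k^{-2}).
\]
Using \eqref{Qstab} and $|\hy(\bA_s)-\hy(\bA)|\le CU_*$, we obtain for $\mu\le\lambda$
\[
\E\big|G(\mu,\bA_s)Q(\bA_s)-e^{-\mu\hy}Q\big|\le C(1+\lambda)^2(k^{-\delta}U+k^{-3/2}).
\]
Insert this and \eqref{resid} into \eqref{dynkin}, and use \eqref{first} for $\E\mathfrak d_s$. The main term is $-e^{-\lambda\hy}Q\int_0^\lambda(\lambda-s)ds$, which proves \eqref{second}.
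\end{proof}

For a deterministic $\bA\in\mathcal A$ with vanishing first row, put $w_l=\theta^{-1}W_{1l}$ and
\[
\omega(\bA)=z+v^{1/\beta}S_1+i\theta^{-1}W_{11}+\mathbf w^T\bA\mathbf w .
\]
By \eqref{laplace}, with $\sigma'=\sigma\theta^{-\alpha}$,
\begin{equation}\label{lapom}
\E e^{-u\omega(\bA)}=e^{-uz-vu^\beta-\sigma'u^\alpha/n}Z(\varrho u^\beta,\bA).
\end{equation}
For $u,v\le1$, this and \eqref{first} give
\begin{equation}\label{smallu}
|1-\E e^{-u\omega(\bA)}|\le C(1+Y)u^\beta .
\end{equation}
Call $\bA$ \emph{admissible} if $v\ge1$ or $Y(\bA)\ge c_0$. The constants $c_0$ and $C_0$ will be chosen depending on $\alpha$ and $\sigma$ only, and $K$ is chosen after them.

\begin{lem}\label{onerow}
Let $0\le\gamma\le1$, and assume $v\le1$ if $\gamma=0$. Then
\begin{equation}\label{crude}
|\E f_\gamma(\omega(\bA))|\le C_\gamma\big(1+Y+(Y_8+v)^{-2/\beta}\big).
\end{equation}
If $\bA$ is admissible, then
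\begin{equation}\label{row1}
\E f_\gamma(\omega(\bA))=\varphi_\gamma(\hy)+O(k^{-\delta}).
\end{equation}
If in addition $Y\le C_0$, then
\begin{equation}\label{row2}
\E f_\gamma(\omega(\bA))=\varphi_\gamma(\hy)-\tfrac12\varphi_\gamma''(\hy)Q+O\big(k^{-\delta}U+k^{-5/4}+n^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
We use \eqref{lapom} and the representations
\begin{equation}\label{mellin}
f_\gamma(\omega)=\frac1{\Gamma(\gamma)}\int_0^\infty u^{\gamma-1}e^{-u\omega}du\quad(\gamma>0),\qquad f_0(\omega)=\int_0^\infty\frac{e^{-u\omega}-e^{-u}}u\,du .
\end{equation}
Split the integral with a smooth cutoff supported in $[0,2T]$ and equal to $1$ on $[0,T]$, where $T\ge1$.

Suppose $|z|\ge1$. By Lemma \ref{symbol}, the factor of $e^{-uz}$ in \eqref{lapom} has bounded derivatives $(u\partial_u)^m$ of all orders. Repeated integration by parts bounds the outer part by $C_pT^{-p}$, for any $p$. Suppose $|z|<1$. Then $\varrho=c_\alpha$, and Lemma \ref{symbol} bounds \eqref{lapom} by $C_q(1+u^\beta(Y_q+v))^{-q/(4\beta)}$. Taking $T=1$, $q=8$ and using \eqref{smallu} if $\gamma=0$, we get \eqref{crude}.

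Let $\bA$ be admissible. If $v<1$, then $Y_q\ge c_0/2$ for any fixed $q$ and large $K$, by \eqref{rank}. So in all cases the outer part is $O(T^{-p})$. The same holds when $Z$ is replaced by either approximation of Lemma \ref{keylem}. We apply that lemma to the inner part, with $T$ a small power of $k$, and fix $p$ so that $T^{-p}\le k^{-2}$. Finally, removing the factor $e^{-\sigma'u^\alpha/n}$ from the approximating integrals costs $O(n^{-1})$, by the rotation of the contour in the proof of Lemma \ref{limit}. What remains is $\varphi_\gamma(\hy)$, respectively $\varphi_\gamma(\hy)-\frac12\varphi_\gamma''(\hy)Q$.
\end{proof}

\subsection{Diagonal Entries of the Resolvent}\label{diag}

Put $\bR'=\bR^{1,1}$, and let $\Eo$ denote expectation over $S_1$ and the first row of $\mathbf W$. These are independent of $\bR'$, and $R_{11}=1/\omega(\bR')$. Write
\[
\Lambda=\hy(\bR)-y,\qquad\Lambda'=\hy(\bR')-y .
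\]
Then $|\Lambda-\Lambda'|\le CU_1(\bR)\le\epsilon$, where $\epsilon=Ck^{-\beta}$. Since the indices are exchangeable, every bounded function $g$ satisfies
\begin{equation}\label{exch}
\E\hy(\bR)\,g(\hy(\bR))=\E R_{11}^\beta\,g(\hy(\bR)).
\end{equation}

\begin{lem}\label{apriori}
There is $\delta>0$ such that, for all $p$ and $q$,
\begin{gather}
\Pr\{|\Lambda|+|\Lambda'|>k^{-\delta}\}\le C_pk^{-p},\label{conc}\\
\E Y(\bR)^p\le C_p,\qquad\E(Y_q(\bR)+v)^{-p}\le C_{p,q}.\label{mom}
\end{gather}
Moreover $\E|R_{jj}|^s\le C_s$ for $0\le s<1$, and also for $s=-\beta/2$ if $v\le1$. The same bounds hold for $R'_{jj}$, $j\ge2$.
\end{lem}

\begin{proof}
Write $\hy=\hy(\bR)$ and $\hy\,'=\hy(\bR')$. Suppose first that $v\le1$. If $\re\hy\,'\le2$, then \eqref{smallu} gives $\Eo M/(M+\omega(\bR'))=1+O(M^{-\beta})$ for $M\ge1$. So $|\omega(\bR')|\le C$ with conditional probability at least $\frac14$, and $\Eo\re R_{11}^\beta\ge2c_1$ for some $0<c_1\le1$. Apply \eqref{exch} to the indicator of $\{\re\hy\le s\}$ with $s\le c_1$. This gives
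\[
2c_1\Pr\{\re\hy\le s-2\epsilon\}\le s\Pr\{\re\hy\le s\},
\]
and by iteration
\begin{equation}\label{lower}
\Pr\{\re\hy\le c_1/2\}\le2\exp(-ck^\beta).
\end{equation}

Let $\psi:\mathbb K\to[0,1]$ be a Lipschitz function equal to $0$ for $\re w\le c_1/4$ and to $1$ for $\re w\ge c_1/2$. If $v>1$, take $\psi=1$. Choose $c_0\le c_1/8$. The function $h(w)=\psi(w)(w-\varphi_\beta(w))$ is Lipschitz by Lemma \ref{limit}. With $g=\psi\bar h|h|^{2p-2}$, identity \eqref{exch} gives
\[
\E|h(\hy)|^{2p}=\E\big(R_{11}^\beta-\varphi_\beta(\hy)\big)g(\hy).
\]
Only admissible $\bR'$ contribute. For these, \eqref{row1} shows that $\Eo R_{11}^\beta=\varphi_\beta(\hy\,')+O(k^{-\delta})$, and hence $\Eo|R_{11}|^\beta\le C$. Replacing $\hy$ by $\hy\,'$ on the right-hand side, we obtain
\[
\E|h(\hy)|^{2p}\le C_pk^{-\delta}\,\E(|h(\hy)|+\epsilon)^{2p-2}(1+|h(\hy)|).
\]
By H\"older's inequality, $\E|h(\hy)|^{2p}\le C_pk^{-\delta p}$. Together with \eqref{lower} and \eqref{global}, this proves \eqref{conc}.

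Now vary $v$, keeping $\mathbf W$, the $S_j$ and a matrix $\mathbf P$ fixed. The entries of $\bA=\bR[\mathbf P]$ satisfy
\[
|\partial_va_j|\le\frac1{\beta v}\sum_lD_{ll}|A_{jl}|^2\le\frac{|a_j|}{\beta v}.
\]
So $Y$ and $Y_q$ change at most by a factor $L$ when $v$ is replaced by $Lv$, $L\ge1$. For $v\le1$ and $L\le1/v$ we use \eqref{conc} at $Lv$, together with \eqref{rank} and $c\le|y|\le C$. This yields
\[
\Pr\{Y(\bR)>CL\}+\Pr\{Y_q(\bR)<c/L\}\le C_{p,q}L^{-p}.
\]
Since $Y(\bR)\le v^{-\beta}$ and $Y_q+v\ge v$, the bounds \eqref{mom} follow. For $v\ge1$ they are trivial.

For $0<s<1$ we have $|R_{11}|^s\le C_s\re R_{11}^s$. We apply \eqref{crude} and \eqref{mom}, noting that $Y_8(\bR')\ge Y_9(\bR)$. The negative moment follows from \eqref{smallu} and $\omega^{\beta/2}=c\int_0^\infty(1-e^{-u\omega})u^{-1-\beta/2}du$. For $\bR'$ we remove one more index.
\end{proof}

Put $s_1=(1+\beta)/2$, $s_2=(s_1-\beta)/3$ and $\beta_0=\beta(2-\beta/s_1)$. Then $\beta<\beta_0<\min\{1,2\beta\}$.

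\begin{lem}\label{ward}
For $\bA=\bR$ and for $\bA=\bR'$,
\begin{equation}\label{ward1}
\E U_j\le C/k,\qquad\E U(t)\le Ct^{\beta_0}/k\quad(0\le t\le1).
\end{equation}
If $v\le1$, then also
\begin{equation}\label{ward2}
\frac1n\sum_l\E(1+|R_{11}|^\beta)(1+|R_{ll}|^{s_2})\,\Psi\Big(|R_{ll}|,\frac{|R_{1l}|^2}{|R_{11}|}\Big)\le\frac Ck .
\end{equation}
\end{lem}

\begin{proof}
We have $\re a_j\ge\sum_lv^{1/\beta}S_l|A_{jl}|^2$. Each $v^{1/\beta}S_l$ is the sum of the points of a Poisson process with intensity $cv\zeta^{-1-\beta}d\zeta$. Multiply the inequality by $|a_j|^{s-1}$, where $s<1$. We apply Mecke's formula \cite[Theorem 4.1]{LP}: the expected sum of a non-negative function over the points equals the integral, against the intensity, of its expectation with one point added.

Let $r_{jl}=|A_{jl}|^2/|a_ja_l|$. Adding a point $\zeta=\tau/|a_l|$, $\tau\le1$, to the $l$th process divides $|A_{jl}|$ by at most $2$ and multiplies $|a_j|$ by at most $1+\tau r_{jl}$. Hence
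\begin{align*}
\E|a_j|^s&\ge cv\sum_l\E|a_j|^s|a_l|^\beta\int_0^1\tau^{-\beta}r_{jl}(1+\tau r_{jl})^{s-1}d\tau\\
&\ge cv\sum_l\E|a_j|^s|a_l|^\beta\min\{r_{jl},r_{jl}^{\max\{s,\beta\}}\}.
\end{align*}
The left-hand side is bounded by Lemma \ref{apriori}. The choice $s=0$ bounds $\E U_j$. The geometric mean of the summands for $s=s_1$ and $s=0$, with weights $\beta/s_1$ and $1-\beta/s_1$, is $|a_ja_l|^\beta\min\{r_{jl},r_{jl}^{\beta_0}\}$. Since $\Psi(1,tr)\le Ct^{\beta_0}\min\{r,r^{\beta_0}\}$, this proves \eqref{ward1}.

For \eqref{ward2} we use in addition the symmetry of $r_{jl}$, exchangeability, and the inequality $|a_l|^{\beta+s_2}\le|a_j|^{-\beta/2}|a_l|^\beta+|a_j|^\beta|a_l|^{s_1}$.
\end{proof}

\section{Proof of Theorem \ref{resolvent}}\label{expect}

Put $\varepsilon=\min\{v,1\}+k^{-1}$. We call a quantity \emph{negligible} if it is $O(\varepsilon^\delta/k)$ for some $\delta>0$. Both $n^{-1}$ and $k^{-1-\delta}$ are negligible. Let $\kappa=\varphi_\beta'(y)$ and
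\[
\nu(t)=\E N(t,\bR),\qquad\nu^*(t)=\E N(t,\bR'),\qquad d=\E(\Lambda-\Lambda').
\]

Let $\mathcal G=\{|\Lambda'|\le k^{-\delta}\}$, with $\delta$ as in \eqref{conc}. We choose $c_0$ and $C_0$ so that on $\mathcal G$ the matrices $\bR'$ and $(\bR')^{l,s}$, $s\in[0,1]$, are admissible and have $Y\le C_0$. This is possible by Lemma \ref{limit} and \eqref{rank}. By Lemma \ref{apriori}, any expression bounded by powers of $1+Y(\bR)$ and $(Y_q(\bR)+v)^{-1}$ has expectation $O(k^{-2})$ on the complement of $\mathcal G$.

By Lemmas \ref{ward} and \ref{stab}, the latter applied to $\bR$ and $\bR'$ with $U_*=U_1(\bR)$,
\begin{equation}\label{nu0}
|\nu(t)|+|\nu^*(t)|\le\frac{Ct^{\beta_0}}k,\qquad|\nu(t)-\nu^*(t)|\le Ck^{-1-\delta},\qquad|d|+\E|Q(\bR')|\le\frac Ck .
\end{equation}
The bound on the length of the image of a segment shows moreover that $\nu$ is absolutely continuous, with
\begin{equation}\label{nuvar}
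\int_0^t|\nu'(s)|\,ds\le C\,\E U(t)\le Ct^{\beta_0}/k .
\end{equation}
The main step is the following improvement, proved in Section \ref{pairs}.

\begin{prop}\label{pair}
The quantities $\sup_t|\nu(t)|$ and $d$ are negligible.
\end{prop}

\subsection{Estimation of $\E\Lambda'^2$ and $\E\Lambda'$}

We use \eqref{row2} and Taylor's formula on $\mathcal G$, and \eqref{crude} on its complement. For $\gamma\in\{\beta,1\}$ this gives
\begin{equation}\label{exp}
\Eo R_{11}^\gamma=\varphi_\gamma(y)+\varphi_\gamma'(y)\Lambda'+\tfrac12\varphi_\gamma''(y)\big(\Lambda'^2-Q(\bR')\big)+r_\gamma,
\end{equation}
where
\[
\E(1+|\Lambda'|)|r_\gamma|\le C\big(k^{-\delta}\E|\Lambda'|^2+k^{-1-\delta}+n^{-1}\big).
\]
By exchangeability,
\begin{equation}\label{split}
\E|\Lambda|^2=\E(R_{11}^\beta-y)\overline{\Lambda'}+\E(R_{11}^\beta-y)(\overline\Lambda-\overline{\Lambda'}).
\end{equation}
The last term is at most $C\,\E(U+U_1)\le C/k$. By \eqref{exp}, the first term on the right equals $(\kappa+O(k^{-\delta}))\E|\Lambda'|^2+O(1/k)$. Furthermore
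\[
\E|\Lambda-\Lambda'|(|\Lambda|+|\Lambda'|)\le Ck^{-1-\delta}.
\]
Since $|1-\kappa|\ge c$ by Lemma \ref{limit}, we conclude that
\begin{equation}\label{L2}
\E|\Lambda'|^2\le C/k .
\end{equation}

Repeat \eqref{split} without complex conjugation. The last term is then exactly $-\nu(1)-yd$. So, up to negligible terms,
\[
(1-\kappa)\E\Lambda'^2=-\nu(1)-yd ,
\]
and $\E\Lambda'^2$ is negligible by Proposition \ref{pair}.

Next, $\E N_\eta(t,\bR')=\nu^*(t)+O(k^{-2})$ is negligible uniformly in $t$, and it is also $O(t^{\beta_0}/k)$. Since $\beta_0>\beta$, its integral $\E Q(\bR')$ is negligible. Now take expectations in \eqref{exp} for $\gamma=\beta$, and use $\E R_{11}^\beta=y+\E\Lambda'+d$. It follows that $(1-\kappa)\E\Lambda'$ is negligible. By \eqref{exp} again, $\E R_{11}^\gamma-\varphi_\gamma(y)$ is negligible. This is the assertion of Theorem \ref{resolvent} for $v\le1$.

For $v\ge1$ we have $k=n$ and $Y(\bR')\le1$, and we have shown that $|\E\Lambda'|$, $\E|\Lambda'|^2$ and $\E|Q(\bR')|$ are $O(1/n)$. By \eqref{second},
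\[
|\E Z(\lambda,\bR')-e^{-\lambda y}|\le C\lambda(1+\lambda)^C/n .
\]
Then \eqref{lapom} and \eqref{mellin} give
\[
|\E R_{11}^\gamma-\varphi_\gamma(y)|\le\frac Cn\int_0^\infty u^{\gamma+\beta-1}(1+u)^Ce^{-vu^\beta}du\le\frac C{nv^2}.
\]

\subsection{Estimation of $\nu$ and $d$}\label{pairs}

We now prove Proposition \ref{pair}. By \eqref{nu0} we may assume that $\varepsilon$ is smaller than any given constant. In particular $v\le1$.

\medskip\noindent{\it Step 1. Reduction to one row.}
For $l\ge2$ put
\[
b_l=R'_{ll},\qquad\omega=\omega(\bR'),\qquad\rho_l=\frac{(\bR'\mathbf w)_l^2}{b_l\,\omega}.
\]
The Schur formulas give, for $s,t\in[0,1]$,
\[
\omega\big((\bR')^{l,s}\big)=\omega(1-s\rho_l),\qquad\frac{R_{1l}^2}{R_{11}}=-b_l\rho_l,\qquad(\bR^{1,t})_{ll}=b_l\big(1-(1-t)\rho_l\big).
\]
The first and last quantities stay in the open right half-plane. Hence $\rho_l\notin[1,\infty)$, and the principal powers of these products factorize. For $\gamma\in\{0,\beta\}$ and $\tau\in[0,1]$ define
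\[
H_\gamma(\tau)=\frac1n\sum_{l\ge2}\E b_l^\beta\,\omega^{-\gamma}\big((1-\tau\rho_l)^\beta-1\big).
\]
By exchangeability, $\nu(t)=\E R_{11}^\beta(\hy(\bR^{1,t})-\hy(\bR))$. The index $1$ in $\hy$ contributes at most $\E|R_{11}|^{2\beta}/n\le Cv^{-\beta}/n=Cv^{1-\beta}/k$. Therefore, up to negligible terms,
\begin{equation}\label{nuH}
\nu(t)=H_\beta(1-t)-H_\beta(1),\qquad d=H_0(1).
\end{equation}

Let $p_\gamma$ be the probability density on $(0,1)$ proportional to $s^{-\beta}(1-s)^{\beta+\gamma-1}$. Euler's integral for the hypergeometric function gives
\[
(1-\rho)^{\beta-1}=\int_0^1(1-s\rho)^{-1-\gamma}p_\gamma(s)\,ds,\qquad\rho\notin[1,\infty).
\]
Integrating in $\rho$, we obtain, with $\ell_\beta=1$ and $\ell_0=\beta$,
\begin{equation}\label{euler}
\omega^{-\gamma}\big((1-\tau\rho_l)^\beta-1\big)=-\ell_\gamma\int_0^1\big[f_\gamma(\omega(1-s\tau\rho_l))-f_\gamma(\omega)\big]\frac{p_\gamma(s)}s\,ds .
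\end{equation}
We split this integral at $s_l^*=h\min\{|b_l|,1\}$, where $h\le\frac14$ will be chosen below.

\medskip\noindent{\it Step 2. The part $s<s_l^*$.}
Put $e_l=|b_l\rho_l|=|R_{ll}-b_l|$ and $B_l=|b_l|/s_l^*=\max\{|b_l|,1\}/h$. Uniformly in $\phi$ and $T>0$,
\[
\int_0^T|f_\gamma(1-se^{i\phi})-f_\gamma(1)|\,s^{-1-\beta}ds\le C\min\{1,T^{1-\beta}\}.
\]
By scaling, this part of \eqref{euler}, multiplied by $b_l^\beta$, is at most $C|R_{11}|^\gamma\Psi(B_l,e_l)$ in modulus. We claim that
\[
\Psi(B_l,e_l)\le Ch^c(1+|R_{ll}|^{s_2})\Psi(|R_{ll}|,e_l).
\]
If $e_l\le h^{1/2}B_l$, then $|R_{ll}|+e_l\le3h^{1/2}B_l$, and the claim follows from $\Psi(a,e)\asymp e(a+e)^{\beta-1}$. Otherwise $e_l/2\le|R_{ll}|\le2e_l$ and $|R_{ll}|\ge h^{-1/2}/2$, and the claim follows from $\Psi(B_l,e_l)\le e_l^\beta$. By \eqref{ward2}, this part contributes $O(h^c/k)$ to $H_\gamma(\tau)$.

\medskip\noindent{\it Step 3. The part $s\ge s_l^*$.}
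The cutoff depends on $\bR'$ only, so we may apply $\Eo$ under the integral. We use \eqref{row2} for $\bR'$ and for $(\bR')^{l,s}$, and compare their values of $U$ and $Q$ by Lemma \ref{stab} with $U_*\le U_l(\bR')$. On $\mathcal G$, uniformly in $s\in[0,1]$,
\begin{align*}
\Eo\big[f_\gamma(\omega(1-s\rho_l))-f_\gamma(\omega)\big]&=\varphi_\gamma'(y)\big[\hy((\bR')^{l,s})-\hy(\bR')\big]\\
&\quad+O\big(k^{-\delta}(U_l(\bR')+U(\bR'))+k^{-5/4}+n^{-1}\big).
\end{align*}
Off $\mathcal G$ we use \eqref{crude}. The errors are integrated with total weight at most
\[
C|b_l|^\beta(s_l^*)^{-\beta}\le Ch^{-\beta}(1+|b_l|^\beta).
\]
By \eqref{ward1} they contribute $O(h^{-\beta}\varepsilon^\delta/k)$. Extending the main term to $s<s_l^*$ costs at most $Ck^{-1}\int_0^hs^{\beta_0-1-\beta}ds$, again by \eqref{ward1}.

Choose $h=\varepsilon^\delta$, and replace $\nu^*$ by $\nu$ using \eqref{nu0}. Up to a negligible term, uniformly in $\tau$,
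\begin{equation}\label{Hnu}
H_\gamma(\tau)=-\ell_\gamma\,\varphi_\gamma'(y)\int_0^1\nu(\tau s)\,\frac{p_\gamma(s)}s\,ds .
\end{equation}

\medskip\noindent{\it Step 4. The closed equation.}
Define
\[
\mathcal Kg(t)=\int_0^1\big[g(s)-g((1-t)s)\big]\frac{p_\beta(s)}s\,ds,\qquad\|g\|_b=\sup_{0<t\le1}\frac{|g(t)|}{t^b}.
\]
By \eqref{nuH} and \eqref{Hnu},
\[
\nu=\kappa\mathcal K\nu+r,\qquad\sup_t|r(t)|\text{ negligible}.
\]
Lemma \ref{chain} and \eqref{nu0} give $\|r\|_{\beta_0}\le C/k$. Fix $\beta_1\in(\beta,\beta_0)$. By interpolation, $\|r\|_{\beta_1}$ is negligible. We iterate the equation $m$ times, using $|\kappa|\le1$, Lemma \ref{chain} and \eqref{nuvar}. There are constants $C_1$, $q_0<1$ and a number $\bar\nu$ such that, for all $m\ge1$ and $t\in[0,1]$,
\[
\nu(t)=\kappa^mt\bar\nu+O\big((q_0^m+C_1^m\varepsilon^\delta)/k\big).
\]
Compare this with the same formula for $m+1$. Since $|1-\kappa|\ge c$, the term $\kappa^m\bar\nu$ is itself bounded by the error term. This argument is needed because $\kappa\to-1$ as $x,v\to0$.

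Taking $m$ to be a small multiple of $\log(1/\varepsilon)$, we find that $\sup_t|\nu(t)|$ is negligible. By interpolation so is $\|\nu\|_{\beta_1}$. By \eqref{nuH} and \eqref{Hnu}, $d$ is negligible as well. This proves Proposition \ref{pair} and Theorem \ref{resolvent}. \qed

\section{Appendix}

\subsection{The Limit Equation}

\begin{lem}\label{limit}
For $w\in\mathbb K$ and $m+\gamma>0$,
\begin{equation}\label{deriv}
|\varphi_\gamma^{(m)}(w)|\le C_{m,\gamma}\,\varrho^m\big(|z|^\beta+|v+\varrho w|\big)^{-m-\gamma/\beta}.
\end{equation}
The map $\varphi_\beta$ has a unique fixed point $y\in\mathbb K$. Uniformly in $x$ and $v$, we have $|y|\le C$, and $|y|\ge c$ if $v\le1$. Furthermore $\kappa=\varphi_\beta'(y)$ satisfies $|\kappa|\le1$ and $|1-\kappa|\ge c$, and
\begin{equation}\label{global}
|w-y|\le C|w-\varphi_\beta(w)|,\qquad w\in\mathbb K .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mellin}, $\varphi_\gamma$ is an integral of $u^{\gamma-1}e^{-uz-u^\beta(v+\varrho w)}$. Rotate the ray of integration by a small fixed angle, in the direction opposite to $\arg z$. Both terms of the exponent then have real part comparable to their modulus, and $\re u^\alpha>0$. This proves \eqref{deriv}. It also shows that $\varphi_\beta$ and its derivatives are jointly continuous up to $v=0$, except where $z=0$ and $v+\varrho w=0$.

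The function $\varphi_\beta(w)$ is an average of points of $\mathbb K$. Hence it lies in $\mathbb K$, and
\[
|\varphi_\beta(w)|\asymp\big(|z|^\beta+|v+\varrho w|\big)^{-1}.
\]
If $|z|<1$, then $\varrho=c_\alpha$. The stated bounds on $|y|$ therefore hold for any fixed point. A fixed point exists by Brouwer's theorem for $v>0$, and by passing to the limit for $v=0$.

If $\varrho$ is small or $v$ is large, then $|z|\ge1$ and $|\varphi_\beta'|\le\frac12$ on $\mathbb K$, and all assertions follow. The remaining parameters $(v,x/\theta,\varrho)$, with $v=0$ included, form a compact set on which $\varrho>0$. Consider these.

A fixed point cannot lie on the ray $\arg y=\beta\pi/2$. Otherwise $(z+(v+\varrho y)^{1/\beta}S)^{-\beta}$ would lie on that ray almost surely, whereas its imaginary part is negative for large $S$. The other boundary ray is excluded in the same way. So $y$ is an interior fixed point of a holomorphic self-map of the open sector, and this map is not the identity. By the Schwarz lemma $y$ is unique, $|\kappa|\le1$ and $\kappa\ne1$. Uniqueness implies that $y$ depends continuously on the parameters.

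The quotient $(w-\varphi_\beta(w))/(w-y)$, extended by $1-\kappa$ at $w=y$, is thus jointly continuous and has no zeros. It tends to $1$ as $w\to\infty$, and to infinity at the exceptional point. By compactness its modulus is bounded below.
\end{proof}

\subsection{Perturbation of the Sums over Pairs}

\begin{lem}\label{stab}
Let $\bA,\widetilde\bA\in\mathcal A$ satisfy $|\widetilde A_{jl}-A_{jl}|^2\le e_je_l$ for all $j,l$, with $e_j\ge0$. Put $U_*=\frac1n\sum_j\Psi(|a_j|,e_j)$ and $\delta_1=\beta^2/4$, and let $U,Y$ refer to $\bA$. Then
\begin{align}
U(\widetilde\bA)&\le CU+Ck^{-\delta_1}(1+Y)U_*,\notag\\
|N(t,\widetilde\bA)-N(t,\bA)|&\le Ct^\beta k^{-\delta_1}\big(U+(1+Y)U_*\big),\label{Nstab}\\
|Q(\widetilde\bA)-Q(\bA)|&\le Ck^{-\delta_1}\log k\,\big(U+(1+Y)U_*\big)+Ck^{-2}Y.\label{Qstab}
\end{align}
\end{lem}

\begin{proof}
Let $h=k^{-\beta/2}$, and call $j$ good if $e_j\le h|a_j|$. For a bad index, $|a_j|^\beta+|\widetilde a_j|^\beta\le Ch^{-1}\Psi(|a_j|,e_j)$. The summands of $U$ are symmetric in $j,l$. So by \eqref{infl}, the pairs containing a bad index contribute at most $Ch^{-1}k^{-\beta}U_*$ to $U$, for either matrix. Their contribution to $N(t)$ or $N_\eta(t)$ is at most $Ct^\beta$ times this.

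For good pairs put $u_{jl}=\Psi(|a_ja_l|,|A_{jl}|^2)$ and $u^*_{jl}=|a_ja_l|^{\beta-1}e_je_l$. Then
\begin{equation}\label{goodsum}
\frac1{n^2}\sum_{j,l\text{ good}}u^*_{jl}\le ChYU_* .
\end{equation}
The corresponding summand of $U(\widetilde\bA)$ is at most $C(u_{jl}+u^*_{jl})$. This proves the first inequality.

The summand of $N$ or $N_\eta$ is $\Theta=a^\beta((b-g)^\beta-b^\beta)$, where $a=a_l$, $g=tA_{jl}^2/a_l$, and $b=a_j$ or $b=a_j+\eta$. For a good pair, $a$ and $b$ change by a relative amount at most $h$, and
\[
|\widetilde g-g|\le Ch^{1/2}|g|+Cth^{-1/2}e_je_l/|a| .
\]
The last term is at most $Ch^{3/2}|b|$. If $|g|\le|b|/4$, we write $\Theta=a^\beta b^\beta((1-g/b)^\beta-1)$ and obtain
\[
|\widetilde\Theta-\Theta|\le Ct^\beta\big(h^{1/2}u_{jl}+h^{-1/2}u^*_{jl}\big).
\]
If $|g|>|b|/4$, H\"older continuity of the $\beta$th power on the right half-plane gives
\[
|\widetilde\Theta-\Theta|\le Ch^{\beta/2}|ag|^\beta\le Ct^\beta h^{\beta/2}u_{jl}.
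\]
Summing and using \eqref{goodsum}, we get \eqref{Nstab} for both $N$ and $N_\eta$.

For \eqref{Qstab}, integrate this bound over $t\ge t_0=\eta k^{-2/(1-\beta)}$. On $t<t_0$ use \eqref{chi} and $Y(\widetilde\bA)\le Y+U_*$.
\end{proof}

\subsection{Derivatives and Decay of the Laplace Transform}

\begin{lem}\label{symbol}
For $\bA\in\mathcal A$ and integers $m,q\ge0$,
\[
|(\lambda\partial_\lambda)^mZ(\lambda,\bA)|\le C_{m,q}\big(1+\lambda Y_q(\bA)\big)^{-q/(4\beta)}.
\]
\end{lem}

\begin{proof}
We first realize $\mathbf\Gamma=\mathbf\Gamma_\lambda$ as $\lambda^{1/\beta}\mathbf\Gamma_1$. Put $\mathbf B=\mathbf\Gamma^{1/2}\bA\mathbf\Gamma^{1/2}$, $\mathbf T=\mathbf B(\mathbf I+\mathbf B)^{-1}$, $\tau_1=\sum_l|T_{ll}|$ and $\tau_2=\sum_l|T_{ll}|^2$. Since $\re\mathbf B\ge0$, we have $\mathbf T^*\mathbf T\le\re\mathbf T$ and $\|2\mathbf T-\mathbf I\|\le1$. Hence $|\Tr\mathbf T^j|\le\tau_1$ for all $j\ge1$. From
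\[
\lambda\partial_\lambda\mathfrak d=-\frac{\mathfrak d}{2\beta}\Tr\mathbf T,\qquad\lambda\partial_\lambda\mathbf T=\frac1\beta(\mathbf T-\mathbf T^2)
\]
we get $|(\lambda\partial_\lambda)^m\mathfrak d|\le C_m|\mathfrak d|(1+\tau_1)^m$. Every eigenvalue $\mu$ of $\mathbf B$ satisfies $\re\frac\mu{1+\mu}\le2\log|1+\mu|$. Therefore
\[
\tau_2\le\re\Tr\mathbf T\le4\log(1/|\mathfrak d|).
\]

Condition on all coordinates of $\mathbf\Gamma$ except $\Gamma_{ll}$. Then $T_{ll}=\Gamma_{ll}a/(1+\Gamma_{ll}a)$ for a fixed $a$ with $\re a\ge0$, and $|\mathfrak d|$ is a fixed multiple of $|1+\Gamma_{ll}a|^{-1/2}$. Replacing $\Gamma_{ll}$ by $0$ changes $\mathbf T$ by a matrix of rank at most $2$ and norm at most $1$, so it changes $\tau_1$ by at most $2$. For $b>0$,
\[
\E\frac{bS}{(1+bS)^{3/2}}\asymp\min\{b^\beta,b^{-1/2}\}\asymp\E\frac{(bS)^2}{(1+bS)^{5/2}} .
\]
Summing over $l$, we obtain $\E|\mathfrak d|\tau_1^m\le C\,\E|\mathfrak d|\tau_2(\tau_1+4)^{m-1}$ for $m\ge1$. By Young's inequality,
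\[
\E|\mathfrak d|(1+\tau_1)^m\le C_m\E|\mathfrak d|(1+\tau_2)^m\le C_m\E|\mathfrak d|^{1/2}.
\]

To bound the last expectation, return to the subordinators and divide $[0,\lambda]$ into $q$ equal intervals. From each interval in turn, select the jump $(l,\zeta)$ that maximizes $\zeta|a_l|$. Here $a_l$ refers to $\bA$ modified by the previously selected jumps only. Given the earlier intervals, the maximum $\xi_i$ satisfies
\[
\Pr\{\xi_i\le s\}\le\exp(-c\lambda Y_qs^{-\beta}/q).
\]
Adding the unselected jumps can only decrease $|\mathfrak d|$. So $|\mathfrak d|^{1/2}\le\prod_{i\le q}\xi_i^{-1/4}$, and $\E|\mathfrak d|^{1/2}\le C_q(\lambda Y_q)^{-q/(4\beta)}$.
\end{proof}

\subsection{The Operator $\mathcal K$}

\begin{lem}\label{chain}
For $\beta<b\le\min\{1,2\beta\}$ we have $\|\mathcal Kg\|_b\le C_b\|g\|_b$. There is $q_0<1$ with the following property. If $g$ is absolutely continuous, $g(0)=0$ and $\int_0^t|g'|\le Lt^{\beta_0}$ for all $t$, then for some number $\bar g$,
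\[
|\mathcal K^mg(t)-t\bar g|\le CLq_0^m,\qquad m\ge1,\ 0\le t\le1 .
\]
\end{lem}

\begin{proof}
For $t\ge\frac12$ the first bound is immediate. For $t\le\frac12$ a change of variables gives
\[
\mathcal Kg(t)=c\int_0^1\frac{g(s)}{s^{1+\beta}}\Big[(1-s)^{2\beta-1}-(1-t)^{1-\beta}(1-t-s)^{2\beta-1}\mathbb I\{s<1-t\}\Big]ds .
\]
The integral of the modulus of the bracket against $s^{b-1-\beta}ds$ is at most $C_bt^{\min\{1,2\beta\}}$.

Let $B$ have density $p_\beta$, and put $\mathcal Pf(t)=\E f((1-t)B)$. Then $(\mathcal Kg)'=\mathcal Pg'$ and $\mathcal Kg(0)=0$. Let $p$ be the probability density proportional to $t^{-\beta}(1-t)^\beta$. If $t$ has density $p$, the pair $(t,s)=(t,(1-t)B)$ has density proportional to
\[
t^{-\beta}s^{-\beta}(1-t-s)^{2\beta-1},\qquad t+s<1 .
\]
This is symmetric in $t$ and $s$, so the Markov operator $\mathcal P$ is reversible with respect to $p$.

From any point the chain enters $[0,\frac12]$ with probability at least $\Pr\{B\le\frac12\}$. From there its next position has density bounded below on $[\frac18,\frac14]$. By Doeblin's theorem,
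\[
\Big\|\mathcal P^mf-\int fp\Big\|_\infty\le Cq_0^m\|f\|_\infty .
\]
The function $\mathcal P(\mathbb I_{[0,t]}/p)$ is bounded by $C\,\E(1-B)^{-\beta}<\infty$, and its mean under $p$ is $t$. By reversibility,
\[
\mathcal K^mg(t)=\int_0^1g'\,\mathcal P^m(\mathbb I_{[0,t]}/p)\,p=t\int_0^1g'p+O\Big(q_0^m\int_0^1|g'|p\Big).
\]
Finally $\int_0^1|g'|p\le CL$, because $\beta_0>\beta$.
\end{proof}

\end{document}
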